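\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dW}{d_{\mathrm{Wass}}}
\newcommand{\dK}{d_{\mathrm{Kol}}}
\newcommand{\dC}{d_{\mathrm{cvx}}}
\newcommand{\oW}{\overline W}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
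\newtheorem{example}{Example}[section]
\allowdisplaybreaks

\begin{document}

\title[Sharp Rates for Network Moments]{Network Moments in Graphon Models: Sharp Rates of Convergence and Asymptotic Expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Berry--Esseen bounds, generalized $U$-statistics, graphons, subgraph counts, Wiener chaos.}
\subjclass[2020]{05C80, 60F05}

\begin{abstract}
Chatterjee, Dan, and Bhattacharya showed that any finite collection of subgraph counts in a graphon random graph has a joint limit, made up of Gaussian variables and double Wiener--It\^o integrals. We determine how fast this limit is approached.
\begin{itemize}
\item For every graphon and every collection of subgraphs, the Wasserstein distance to the limit is $O(n^{-1/2})$. The Kolmogorov distance is $O(n^{-1/4})$ unless a coordinate of the limit vanishes.
\item If the limit is nonsingular, the error over all convex sets is $O(n^{-1/2})$. It is $O(n^{-1})$ if the graphon is regular for all the subgraphs and the Gaussian component has full rank.
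\end{itemize}
Each of these four exponents is best possible. For smooth test functions we also obtain expansions of arbitrary length, which are uniform in the graphon and hold at every order of degeneracy.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{graphon} is a symmetric measurable function $W:[0,1]^2\to[0,1]$. Graphons describe the limits of dense graph sequences \cite{Lovasz}, and they parametrize the following standard model for exchangeable networks.

\begin{definition}[$W$-random graph]
Let $\{U_i\}_{i\ge1}$ and $\{Y_{ij}=Y_{ji}\}_{i<j}$ be independent and uniform on $[0,1]$. The graph $G_n\sim G(n,W)$ has vertex set $[n]=\{1,\dots,n\}$ and edge indicators $w_{ij}=\bm 1\{Y_{ij}\le W(U_i,U_j)\}$.
\end{definition}

Inference in this model is often based on the \emph{network moments} $X(H,G_n)$, the numbers of copies of small graphs $H$ in $G_n$. The fluctuations of $X(H,G_n)$ are Gaussian and of order $n^{|V(H)|-1/2}$, unless $W$ is $H$-regular (Definition \ref{def:regular}). In the regular case, which includes the planted bisection model, the natural scale is $n^{|V(H)|-1}$ and the limit is in general not Gaussian. This was proved for cliques by Hladk\'y, Pelekis, and \v Sileikis \cite{HPS}, and for all $H$ by Bhattacharya, Chatterjee, and Janson \cite{BCJ}, who used the generalized $U$-statistics of Janson and Nowicki \cite{JN}. The main theorem of Chatterjee, Dan, and Bhattacharya \cite[Theorem 2.1]{CDB} gives the joint limit of any finite collection of counts, regular or not, and is the basis of their confidence sets. It carries no error bound, which leaves two questions.
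\begin{enumerate}
\item[(Q1)] How far is the joint law of the network moments from its limit?
\item[(Q2)] Can the error be expanded in powers of $n$, with a remainder that is uniform in $W$?
\end{enumerate}
We answer the first with sharp exponents, and the second for smooth test functions.

\subsection{Rates of Convergence}

Sharp rates are known for a single count with a Gaussian limit. In the irregular case the Kolmogorov distance is $O(n^{-1/2})$; see F\'eray, M\'eliot, and Nikeghbali \cite{FMN} and Zhang \cite{Zhang}, and see Zhang and Xia \cite{ZX} for Edgeworth corrections. The results of \cite{Zhang} also give $O(n^{-1/2})$ in regular cases where the limit happens to be Gaussian, and $O(n^{-1})$ when $W$ is constant. They exclude non-Gaussian limits. Kaur and R\"ollin \cite{KR} proved a multivariate normal approximation for \emph{centered} subgraph counts. Their error is $O(n^{-1/2})$ for smooth functions and $O(n^{-1/(2p+4)})$ for convex sets, where $p$ is the size of the largest subgraph.

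Less is known for non-Gaussian limits. Huang, Austern, and Orbanz \cite{HAO} treat a single subgraph count through an invariance principle for polynomials, whose Kolmogorov error is of order $n^{-1/14}$ in the quadratic case. Bentkus and G\"otze \cite{BG} obtained an approximation with error $O(n^{-1})$ for a real $U$-statistic of order two whose kernel has at least nine nonzero eigenvalues. Their setting has no edge variables $Y_{ij}$ and no terms of higher order. More recent work extends the limit theory to sparse graphs \cite{CCCB} and to two-way arrays \cite{LeMinh}.

Theorem \ref{thm:main} treats the joint law. Under no hypotheses beyond those of \cite{CDB}, it bounds the Wasserstein distance by $O(n^{-1/2})$. It gives the same rate over all convex sets when the limit is nonsingular. In the regular regime convergence is typically \emph{faster}, of order $n^{-1}$, although the terms discarded in passing to the limit have size $n^{-1/2}$. It can also be slower: the worst Kolmogorov rate over all subgraphs and graphons with a nonzero limit is exactly $n^{-1/4}$. The upper bounds are stated in Section \ref{sec:rates} and the matching lower bounds in Section \ref{sec:examples}.

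\subsection{Asymptotic Expansions}

Theorem \ref{thm:expansion} expands the expectation of a smooth function of the network moments in powers of $n^{-1/2}$, with a remainder bound that does not depend on $W$. It also covers the higher-order degeneracies found in \cite{BCJ}, for which the limit in \cite{CDB} is zero. In the regular regime the odd powers cancel, and this is the source of the rate $n^{-1}$.

\subsection{Methods}

Several classical ideas enter the proofs. The expansion uses G\"otze's scheme for symmetric functions of weights \cite{Gotze85,GNU}, with one weight for each vertex, and a difference expansion in the manner of Bergstr\"om \cite{Bergstrom}. To bound characteristic functions we condition on all but a few vertices and expand the higher-order terms, as is done for $U$-statistics in \cite{BGZ} and for Erd\H os--R\'enyi graphs in \cite{Berkowitz,SS}. We then apply the symmetrization argument of \cite{Gotze79}. The eigenvalue conditions that normally accompany these tools are avoided by a reduction (Lemma \ref{lem:reduction}). It writes any vector of network moments, up to an error of size $n^{-1/2}$, as a quadratic image of a vector whose limit has a smooth density.

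\section{Rates of Convergence for the Joint Distribution}\label{sec:rates}

We recall the limiting distribution in Section \ref{sec:limit} and state the main theorem in Section \ref{sec:statement}. All subgraphs $H$ are finite, simple, and have at least one edge, and $n$ is at least their number of vertices. We write $x\lesssim y$ if $x\le Cy$ for a constant $C$ independent of $n$, and $|\cdot|$ for the Euclidean norm.

\subsection{Conditional Homomorphism Densities and the Limit}\label{sec:limit}

Label $V(H)=\{1,\dots,|V(H)|\}$ and let $t(H,W)=\E\prod_{\{a,b\}\in E(H)}W(U_a,U_b)$. Write $t_a(x,H,W)$ for the same expectation given $U_a=x$, and $t_{a,b}(x,y,H,W)$ for the expectation given $U_a=x$ and $U_b=y$. Let $E^+(H)$ be the set of ordered pairs of adjacent vertices, and let $H-ab$ be $H$ with the edge $\{a,b\}$ deleted. Define
\begin{align*}
\phi_H(x)&=\frac1{|\Aut(H)|}\sum_{a}\big(t_a(x,H,W)-t(H,W)\big),\\
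\oW_H(x,y)&=\frac1{2|\Aut(H)|}\sum_{a\ne b}\big(t_{a,b}(x,y,H,W)-t(H,W)\big),\\
L_H(x,y)&=\frac1{|\Aut(H)|}\sum_{(a,b)\in E^+(H)}t_{a,b}(x,y,H-ab,W).
\end{align*}

\begin{definition}[\cite{BCJ}]\label{def:regular}
The graphon $W$ is \emph{$H$-regular} if $\phi_H=0$ almost everywhere, and \emph{$H$-irregular} otherwise.
\end{definition}

If $W$ is $H$-regular, then $\int_0^1\oW_H(x,y)\dd y=0$ almost everywhere. The rank and eigenvalues of a symmetric function on $[0,1]^2$ are those of its integral operator on $L^2[0,1]$, and eigenvalues are counted with multiplicity.

Fix $\cH=\{H_1,\dots,H_r\}$ and put $v_i=|V(H_i)|$. Order the graphs so that $W$ is $H_i$-irregular exactly when $i\le q$, where $0\le q\le r$. The vector $\bm Z_n=\bm Z(\cH,G_n)$ has coordinates
\[
Z(H_i,G_n)=\frac{X(H_i,G_n)-\E X(H_i,G_n)}{n^{v_i-1/2}}\quad(i\le q),\qquad
Z(H_i,G_n)=\frac{X(H_i,G_n)-\E X(H_i,G_n)}{n^{v_i-1}}\quad(i>q).
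\]
Define $\Gamma=(\tau_{ij})_{i,j\le q}$ and $\Sigma=(\sigma_{ij})_{i,j>q}$ by
\[
\tau_{ij}=\int_{[0,1]}\phi_{H_i}\phi_{H_j},\qquad \sigma_{ij}=\frac12\int_{[0,1]^2}L_{H_i}L_{H_j}W(1-W).
\]
These are the matrices that \cite{CDB} expresses through vertex joins and edge joins. Let $\{B_x\}_{x\in[0,1]}$ be a standard Brownian motion, and let $(\xi_i)_{i>q}\sim N(\bm 0,\Sigma)$ be independent of it. The vector $\bm Z=\bm Z(\cH,W)$ has coordinates
\[
Z(H_i,W)=\int_0^1\phi_{H_i}(x)\dd B_x\quad(i\le q),\qquad
Z(H_i,W)=\xi_i+\int_0^1\!\!\int_0^1\oW_{H_i}(x,y)\dd B_x\dd B_y\quad(i>q).
\]
The main theorem of \cite{CDB} states that $\bm Z_n\to\bm Z$ in distribution.

\subsection{Distance to the Limit}\label{sec:statement}

For random vectors $\bm X,\bm X'$ in $\R^r$, let $\dW(\bm X,\bm X')$ be the supremum of $|\E h(\bm X)-\E h(\bm X')|$ over $1$-Lipschitz functions $h$. Let $\dC(\bm X,\bm X')$ be the supremum of $|\P(\bm X\in E)-\P(\bm X'\in E)|$ over convex Borel sets $E$. Let $\dK\le\dC$ be the same supremum over the orthants $\prod_i(-\infty,z_i]$.

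\begin{definition}\label{def:nonsingular}
The pair $(\cH,W)$ is \emph{nonsingular} if $\Gamma$ is positive definite and, for every nonzero $\alpha=(\alpha_i)_{i>q}$, either $\alpha^\top\Sigma\alpha>0$ or $\sum_{i>q}\alpha_i\oW_{H_i}$ has infinite rank. The first condition is void if $q=0$, and the second if $q=r$.
\end{definition}

\begin{theorem}\label{thm:main}
Fix any graphon $W$ and any finite collection $\cH$. Then the following hold, with constants that may depend on $\cH$ and $W$.
\begin{enumerate}
\item $\dW(\bm Z_n,\bm Z)\lesssim n^{-1/2}$.
\item If no coordinate of $\bm Z$ is almost surely zero, then $\dK(\bm Z_n,\bm Z)\lesssim n^{-1/4}$. This improves to $n^{-1/2}$ if, for every $i>q$, either $\sigma_{ii}>0$ or $\oW_{H_i}$ has two nonzero eigenvalues of the same sign.
\item If $(\cH,W)$ is nonsingular, then $\dC(\bm Z_n,\bm Z)\lesssim n^{-1/2}$.
\item Suppose $q=0$. If $\Sigma$ is positive definite, then
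\[
\dW(\bm Z_n,\bm Z)+\dC(\bm Z_n,\bm Z)\lesssim n^{-1}.
\]
If $(\cH,W)$ is only assumed nonsingular, the left side is $O(n^{-1+\varepsilon})$ for every $\varepsilon>0$.
\end{enumerate}
\end{theorem}

The proof is completed in Appendix \ref{app:main}. Part (1) contains \cite[Theorem 2.1]{CDB}. Parts (3) and (4) apply in particular to Euclidean balls, which define the confidence sets in \cite{CDB}.

If $0<W<1$ almost everywhere, then $L_H>0$ almost everywhere for every $H$, so every $\sigma_{ii}$ is positive. This gives the following special case, which needs no spectral information.

\begin{corollary}
Suppose $0<W<1$ almost everywhere. Then $\dK(\bm Z_n,\bm Z)\lesssim n^{-1/2}$ for every $\cH$. Moreover, $\dK(Z(H,G_n),Z(H,W))\lesssim n^{-1}$ whenever $W$ is $H$-regular.
\end{corollary}

\begin{remark}
We do not know whether the $\varepsilon$ in the last assertion of Theorem \ref{thm:main} can be removed. When $\cH=\{K_2\}$ and $W$ is $\{0,1\}$-valued, the count is an ordinary $U$-statistic of order two, and the finer result of \cite{BG} is available.
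\end{remark}

\section{Examples and Optimality}\label{sec:examples}

The exponents $\frac14$, $\frac12$, and $1$ in Theorem \ref{thm:main} cannot be improved, even for a single subgraph.

\begin{theorem}\label{thm:lower}
Let $\cH=\{H\}$, and let $\dW$ and $\dK$ denote the distances between $Z(H,G_n)$ and $Z(H,W)$. The following hold for all large $n$.
\begin{enumerate}
\item Let $H$ have no isolated vertex, and let $W$ be the indicator of $[0,\frac12]^2$. Then $q=1$, the pair is nonsingular, and $\dW,\dK\gtrsim n^{-1/2}$.
\item Let $H$ be arbitrary and $W\equiv p$, with $p<1$ close enough to $1$. Then $q=0$, $\Sigma>0$, and $\dW,\dK\gtrsim n^{-1}$.
\item Let $H=K_2$, and let $W$ be the complete bipartite graphon with equal parts. Then $q=0$ and $\dW,\dK\gtrsim n^{-1/2}$.
\item Let $H$ be the complete tripartite graph $K_{1,2,4}$. Let $W$ be the disjoint union of two complete tripartite graphons, with all six parts of measure $\frac16$. Then $q=0$, the limit is not zero, and $\dK\gtrsim n^{-1/4}$.
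\end{enumerate}
\end{theorem}

The proof is given in Appendix \ref{app:lower}. Part (3) shows that regularity alone does not give the rate $n^{-1}$. In part (4) the limit is a shifted multiple of a $\chi^2_1$ variable, and a cubic term pushes mass of order $n^{-1/4}$ beyond the end of its support. We next give two bivariate examples.

\begin{example}[Edges and triangles in the planted bisection model]
Let $\cH=\{K_2,K_3\}$. Let $W$ have two equal blocks, with value $p$ within blocks and $p'$ between them, where $p\ne p'$ lie in $(0,1)$. Then $q=0$ and the limit is not Gaussian. Here $L_{K_2}\equiv1$, while $L_{K_3}$ equals $(p^2+p'^2)/2$ within blocks and $pp'$ between them. These functions are linearly independent, so $\Sigma$ is positive definite and $\dC(\bm Z_n,\bm Z)\lesssim n^{-1}$. The order is exact, because $Z(K_2,G_n)$ lies on a lattice of span $1/n$ and hence has an atom of mass $\gtrsim 1/n$.
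\end{example}

\begin{example}[Erd\H os--R\'enyi graphs]
Let $\cH=\{K_2,K_3\}$ and $W\equiv p\in(0,1)$. Theorem \ref{thm:main} gives $\dW+\dK\lesssim n^{-1/2}$. The limit is supported on the line $z_2=pz_1$, whereas $\sqrt n\,(Z(K_3,G_n)-pZ(K_2,G_n))$ has a nondegenerate normal limit \cite{JN}. Hence $\dC(\bm Z_n,\bm Z)\to1$, and some hypothesis is needed in Theorem \ref{thm:main}(3).
\end{example}

\section{Asymptotic Expansions}\label{sec:expansions}

For a smooth function $h$ on a Euclidean space, let
\[
\|h\|_{m,p}=\max_{|\beta|\le m}\sup_x\frac{|\partial^\beta h(x)|}{(1+|x|)^p}.
\]
Call $h$ a \emph{test function of growth $p\ge0$} if $\|h\|_{m,p}<\infty$ for all $m$. Choose integers $1\le d_i\le v_i$ such that $\mathrm{Var}\,X(H_i,G_n)=O(n^{2v_i-d_i})$, and set
\[
\bm Z_n^{\bm d}=\left(\frac{X(H_i,G_n)-\E X(H_i,G_n)}{n^{v_i-d_i/2}}\right)_{1\le i\le r}.
\]
The vector $\bm Z_n$ corresponds to $d_i=1$ for $i\le q$ and $d_i=2$ for $i>q$. Values $d_i\ge3$ correspond to higher-order degeneracies. The vector $\bm Z_n^{\bm d}$ has a limit $\bm Z^{\bm d}$ in distribution, whose form is described in \cite{JN}.

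\begin{theorem}\label{thm:expansion}
There are linear functionals $\Lambda_1,\Lambda_2,\dots$, depending on $\cH$, $W$, and $\bm d$, such that for every $N\ge1$ and every test function $h$ of growth $p$,
\[
\Big|\E h(\bm Z_n^{\bm d})-\E h(\bm Z^{\bm d})-\sum_{j=1}^{N-1}n^{-j/2}\Lambda_j(h)\Big|\le C\,\|h\|_{3N,p}\,n^{-N/2}.
\]
The constant $C$ depends only on $\cH$, $N$, and $p$. If all the $d_i$ are even, then $\Lambda_j=0$ for odd $j$.
\end{theorem}

The proof is given in Appendix \ref{app:expansion}. In particular, $|\E h(\bm Z_n)-\E h(\bm Z)|\le C\|h\|_{3,p}n^{-1/2}$ uniformly over all graphons. The bound is $C\|h\|_{6,p}n^{-1}$ uniformly over the graphons that are regular for every member of $\cH$.

\appendix

\section{Orthogonal Decomposition of Network Moments}\label{app:decomp}

We use the decomposition of \cite{JN}, with its terms grouped by vertex set. For a set $S$ of vertices, let $\cF_S=\sigma(U_i,Y_{ij}:i,j\in S)$. By independence,
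\begin{equation}\label{eq:commute}
\E\big[\E[\,\cdot\,|\cF_S]\,\big|\,\cF_T\big]=\E[\,\cdot\,|\cF_{S\cap T}].
\end{equation}
A \emph{kernel of order $k\ge1$} is a bounded function $f$ of $(U_i,Y_{ij})_{i,j\in[k]}$ that is invariant under permutations of $[k]$ and satisfies $\E[f|\cF_{[k-1]}]=0$. Write $f(S)$ for its value on the variables of a $k$-set $S$. By \eqref{eq:commute}, $\E[f(S)|\cF_T]=0$ unless $S\subseteq T$. Put
\[
V_n(f)=n^{-k/2}\sum_{S\subseteq[n],\,|S|=k}f(S).
\]

\begin{lemma}\label{lem:moment}
For a kernel $f$ of order $k$, $p\ge2$, and finitely many real coefficients $a_S$,
\[
\Big\|\sum_Sa_Sf(S)\Big\|_p\le C_{k,p}\|f\|_\infty\Big(\sum_Sa_S^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
We prove the bound, by induction on $j$, for sums $\sum_Sa_Sf(S\cup J)$ in which $J$ is a fixed $(k-j)$-set and $S$ ranges over $j$-sets disjoint from $J$. The case $j=0$ is trivial. For $j\ge1$, let $M_m$ be the sum of the terms with $\max S=m$. These are martingale differences for the filtration $(\cF_{J\cup[m]})_m$. The inequalities of Burkholder and Minkowski give $\|\sum_mM_m\|_p^2\le C_p\sum_m\|M_m\|_p^2$. The induction hypothesis applies to $M_m$, with $J\cup\{m\}$ in place of $J$.
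\end{proof}

\begin{definition}\label{def:poly}
A \emph{polynomial statistic} is a sequence of random vectors
\[
F_n=P(n^{-1/2})\big(V_n(g_1),\dots,V_n(g_\ell)\big)^\top,
\]
where $g_1,\dots,g_\ell$ are fixed kernels and $P$ is a fixed matrix of real polynomials. It is \emph{even} if $P_{ij}(-\eta)=(-1)^{k_j}P_{ij}(\eta)$ for all $i,j$, where $k_j$ is the order of $g_j$.
\end{definition}

By Lemma \ref{lem:moment}, a polynomial statistic is bounded in $L^p$ for every $p<\infty$.

\begin{lemma}\label{lem:decomp}
Let $v=|V(H)|$ and $\pi_k(x)=\prod_{j=k}^{v-1}(1-jx)$. There are kernels $f_{H,k}$ of order $k$, bounded by a constant depending only on $H$, such that
\begin{equation}\label{eq:decomp}
X(H,G_n)-\E X(H,G_n)=\sum_{k=1}^vn^{v-k/2}\,\pi_k(1/n)\,V_n(f_{H,k}).
\end{equation}
Moreover $f_{H,1}=\phi_H(U_1)$, and if $W$ is $H$-regular, then
\begin{equation}\label{eq:f2}
f_{H,2}=2\oW_H(U_1,U_2)+L_H(U_1,U_2)\big(w_{12}-W(U_1,U_2)\big).
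\end{equation}
\end{lemma}

\begin{proof}
The number of copies of $H$ with vertex set $[v]$ is
\[
g=\frac1{|\Aut(H)|}\sum_\sigma\prod_{\{a,b\}\in E(H)}w_{\sigma(a)\sigma(b)},
\]
where $\sigma$ ranges over the permutations of $[v]$. For a $k$-set $S\subseteq[v]$, let $g_k(S)=\sum_{T\subseteq S}(-1)^{k-|T|}\E[g|\cF_T]$. For $k\ge1$ this is a kernel, by \eqref{eq:commute}, and $g-\E g=\sum_{S\ne\emptyset}g_{|S|}(S)$. Sum this identity over all $v$-subsets of $[n]$. Each $k$-set lies in $\binom{n-k}{v-k}=n^{v-k}\pi_k(1/n)/(v-k)!$ of them, which gives \eqref{eq:decomp} with $f_{H,k}=g_k/(v-k)!$. Grouping the permutations by $a=\sigma^{-1}(1)$ gives the formula for $f_{H,1}$. If $f_{H,1}=0$, then $g_2=\E[g|\cF_{\{1,2\}}]-\E g$, and grouping by $(a,b)=(\sigma^{-1}(1),\sigma^{-1}(2))$ gives \eqref{eq:f2}.
\end{proof}

\begin{remark}\label{rem:limit}
The convergence $\bm Z_n\to\bm Z$ is stated in \cite{CDB} for $q\ge1$. We recall why it holds for all $q\ge0$. Up to $o(1)$ in $L^2$, the coordinates of $\bm Z_n$ are $V_n(f_{H_i,1})$ for $i\le q$ and $V_n(f_{H_i,2})$ for $i>q$. Their parts that depend only on $\{U_j\}$ converge jointly to the stochastic integrals in $\bm Z$, by the limit theorem for degenerate $U$-statistics \cite{DM}. Given $\{U_j\}$, the remaining part is a sum of independent centered vectors of size $O(1/n)$, whose covariance tends to $\Sigma$ in probability. Its conditional characteristic function therefore tends in probability to that of $N(\bm0,\Sigma)$.
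\end{remark}

\section{Proof of Theorem \ref{thm:expansion}}\label{app:expansion}

We prove the expansion for all polynomial statistics, since this generality is needed later.

\begin{prop}\label{prop:expansion}
Let $F_n$ be a polynomial statistic. There are linear functionals $\Lambda_0,\Lambda_1,\dots$ such that, for all $n,N\ge1$ and all test functions $h$ of growth $p$,
\[
\Big|\E h(F_n)-\sum_{j<N}n^{-j/2}\Lambda_j(h)\Big|\le C\|h\|_{3N,p}\,n^{-N/2},\qquad|\Lambda_j(h)|\le C\|h\|_{3j,p}\quad(j<N).
\]
Here $C$ depends only on $N$, $p$, $P$, and the orders and supremum bounds of the kernels. If $F_n$ is even, then $\Lambda_j=0$ for odd $j$.
\end{prop}

\begin{proof}
For a finite real sequence $x=(x_1,x_2,\dots)$ and a real parameter $\vartheta$, let
\[
V(x)=\Big(\sum_{|S|=k_j}g_j(S)\prod_{i\in S}x_i\Big)_{j\le\ell},\qquad\Phi_\vartheta(x)=\E h\big(P(\vartheta)V(x)\big).
\]
This smooth function has three properties.
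\begin{enumerate}
\item[(a)] It is unchanged by permuting the coordinates of $x$ or appending zeros.
\item[(b)] $\partial_{x_i}\Phi_\vartheta(x)=0$ when $x_i=0$. Indeed, $V(x)$ then does not involve vertex $i$, while $\partial_{x_i}V(x)$ has mean zero given all variables not involving vertex $i$.
\item[(c)] On $\{|x|<2,\ |\vartheta|<2\}$, any derivative of total order $m$, taken in $\vartheta$ and along unit vectors in $x$, is at most $C_m\|h\|_{m,p}$ in absolute value, whatever the length of $x$. Indeed, the coefficients of a directional derivative of $V$ are sums of a bounded number of entries of tensor products of $x$ and unit vectors, so their sum of squares is bounded. The claim follows from Lemma \ref{lem:moment}, the chain rule, and H\"older's inequality.
\end{enumerate}
All points used below lie in the domain in (c).

\emph{Step 1: Splitting a coordinate.} Let $u$ be a unit vector, and expand $\lambda\mapsto\Phi_\vartheta(x,\lambda u)$ at $0$. By (b), the first derivatives and the mixed second derivatives in the appended coordinates vanish at $(x,0)$. By (a), the pure second derivatives are all equal. So the Taylor polynomial of degree two does not depend on $u$, and
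\begin{equation}\label{eq:split}
|\Phi_\vartheta(x,\lambda u)-\Phi_\vartheta(x,\lambda)|\le C\|h\|_{3,p}|\lambda|^3.
\end{equation}
Given two unit vectors $u,u'$, we can pass from either $\lambda u$ or $\lambda u'$ to $(\lambda u_iu'_j)_{i,j}$ by splitting one coordinate at a time. Hence
\[
|\Phi_\vartheta(x,\lambda u)-\Phi_\vartheta(x,\lambda u')|\le C\|h\|_{3,p}\big(\max_i|u_i|+\max_j|u'_j|\big).
\]
It follows that $\Phi_\vartheta(x,\lambda u)$ has a limit $\Psi_\vartheta(x;\lambda)$ as $\max_i|u_i|\to0$, and that the limit is even in $\lambda$.

For $y\in\R^b$, write $\Psi_\vartheta(x;y)=\Psi_\vartheta(x;|y|)$. This is the pointwise limit of $\Phi_\vartheta(x,y_1u,\dots,y_bu)$, which is $\Phi_\vartheta$ composed with a linear isometry. By (c) and the Arzel\`a--Ascoli theorem, $\Psi$ is smooth in $(\vartheta,x,y)$ and obeys the bounds in (c). Passing to the limit in \eqref{eq:split} gives, for real $z$,
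\begin{equation}\label{eq:swap}
|\Psi_\vartheta(x,z;y)-\Psi_\vartheta(x;z,y)|\le C\|h\|_{3,p}|z|^3.
\end{equation}

\emph{Step 2: Finite differences.} Let $\eta^{[l]}$ denote $l$ copies of the real number $\eta$. For $l\eta^2\le1$, put
\[
a_l(\eta)=\Psi_\eta\big(\eta^{[l]};\sqrt{1-l\eta^2}\big).
\]
Then $a_n(n^{-1/2})=\E h(F_n)$. Let $\Delta$ be the forward difference in $l$. If $(l+j)\eta^2\le1$, then $\Delta^ja_l(\eta)=\Upsilon(\eta,\dots,\eta)$, where
\[
\Upsilon(z_1,\dots,z_j)=\sum_{S\subseteq[j]}(-1)^{j-|S|}\,\Psi_\eta\Big(\eta^{[l]},(z_i)_{i\in S};\,(z_i)_{i\notin S},\sqrt{1-(l+j)\eta^2}\Big).
\]
Pairing $S$ with $S\cup\{i\}$ and using \eqref{eq:swap} shows that $\Upsilon=O(|z_i|^3)$. So $\Upsilon$, $\partial_i\Upsilon$, and $\partial_i^2\Upsilon$ vanish on $\{z_i=0\}$, for each $i$. Taylor's formula in one variable after another gives $|\Upsilon(z)|\le\prod_i|z_i|^3\sup|\partial_1^3\cdots\partial_j^3\Upsilon|$. Therefore, uniformly in $l$,
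\begin{equation}\label{eq:difference}
|\Delta^ja_l(\eta)|\le C_j\|h\|_{3j,p}|\eta|^{3j}.
\end{equation}

\emph{Step 3: Summation.} Let $n\ge2N$ and $\eta=\pm n^{-1/2}$. Newton's formula reads
\[
a_n=\sum_{j<N}\binom nj\Delta^ja_0+\sum_{l=0}^{n-N}\binom{n-1-l}{N-1}\Delta^Na_l.
\]
The coefficients in the second sum add up to $\binom nN$, so by \eqref{eq:difference} that sum is at most $C\|h\|_{3N,p}|\eta|^N$ in absolute value. The $j$-th term of the first sum is $\eta^{-2j}b_j(\eta)$, where
\[
b_j(\eta)=\frac1{j!}\,\Delta^ja_0(\eta)\prod_{i=0}^{j-1}(1-i\eta^2).
\]
As a function of a real variable, $b_j$ is smooth on $\{\eta^2\le1/(2N)\}$, with $m$-th derivative bounded by $C\|h\|_{m,p}$. It is $O(|\eta|^{3j})$ by \eqref{eq:difference}. Expand $b_j$ at $0$ with a remainder of order $N+2j\le3N$. This gives
\[
\Big|a_n(\eta)-\sum_{k<N}\eta^k\Lambda_k(h)\Big|\le C\|h\|_{3N,p}|\eta|^N,\qquad\text{where }\ \Lambda_k(h)=\sum_{j=0}^k\frac{b_j^{(k+2j)}(0)}{(k+2j)!}.
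\]
The bound on $\Lambda_k$ follows from $k+2j\le3k$. The values $n<2N$ are then covered by enlarging $C$.

If $F_n$ is even, then $P(-\eta)V(-x)=P(\eta)V(x)$, so $a_n(-n^{-1/2})=a_n(n^{-1/2})$. Comparing the expansions for the two signs shows that the odd coefficients vanish.
\end{proof}

A polynomial statistic is tight, and by Proposition \ref{prop:expansion} its characteristic function converges. So it has a limit $F$ in distribution, and $\Lambda_0(h)=\E h(F)$ by uniform integrability.

\begin{proof}[Proof of Theorem \ref{thm:expansion}]
The terms of \eqref{eq:decomp} are orthogonal, so the variance condition says that $f_{H_i,k}=0$ almost surely for $k<d_i$. Thus $\bm Z_n^{\bm d}$ is a polynomial statistic, in which $V_n(f_{H_i,k})$ has coefficient $\eta^{k-d_i}\pi_k(\eta^2)$ at $\eta=n^{-1/2}$. It is even if all the $d_i$ are even. Neither these polynomials nor the bounds on the kernels depend on $W$, and there are finitely many choices of $\bm d$. Apply Proposition \ref{prop:expansion}.
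\end{proof}

\section{Decay of Characteristic Functions}\label{app:cf}

\begin{definition}\label{def:reduced}
A polynomial statistic $F_n=(S_n,Q_n)\in\R^{D_1}\times\R^{D_2}$ is \emph{reduced} if the following hold.
\begin{itemize}
\item $S_n=n^{-1/2}\sum_{i\le n}\psi(U_i)$, where the coordinates of $\psi$ are bounded, centered, and orthonormal.
\item $Q_n=V_n(f)+n^{-1/2}Q_n'$, where $Q'_n$ is a polynomial statistic whose kernels have order at least two, and
\[
f=2K(U_1,U_2)+L(U_1,U_2)\big(w_{12}-W(U_1,U_2)\big).
\]
Here $K$ and $L$ are bounded, symmetric, and $\R^{D_2}$-valued, and $\int_0^1K(x,y)\dd y=0$ almost everywhere.
\item For each unit vector $u\in\R^{D_2}$, either $\sigma^2(u):=\int(u\cdot L)^2W(1-W)>0$ or $u\cdot K$ has infinite rank.
\end{itemize}
\end{definition}

For a reduced statistic, fix $c_0\in(0,1)$ small in terms of $\psi$ and $L$. We consider three frequency cutoffs:
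\begin{enumerate}
\item[(T1)] $T_n=c_0\sqrt n$, in general;
\item[(T2)] $T_n=n^{1-\varepsilon}$ with $0<\varepsilon<\frac12$, if $D_1=0$;
\item[(T3)] $T_n=c_0n$, if $D_1=0$ and $\sigma^2(u)>0$ for all unit vectors $u$.
\end{enumerate}
A \emph{weight} is a sequence $\omega_n=\omega(R_n)$, where $\omega$ is a fixed polynomial and $R_n$ is a polynomial statistic. A quantity is \emph{negligible} if it is $O(n^{-A})$ for every $A$.

\begin{prop}\label{prop:cf}
Let $F_n$ be reduced, let $\omega_n$ be a weight, and let $T_n$ be as in \textup{(T1)}, \textup{(T2)}, or \textup{(T3)}. Then $\E[\omega_ne^{\ii t\cdot F_n}]$ is negligible, uniformly for $n^{1/9}\le|t|\le T_n$.
\end{prop}

\begin{proof}
Take $\delta=\frac1{20}$ for (T1) and (T3), and $\delta=\min\{\frac1{20},\frac\varepsilon5\}$ for (T2). Write $t=(t',t'')\in\R^{D_1}\times\R^{D_2}$ and assume $n$ is large.

Call a random variable \emph{local} if it is a sum of at most $n^C$ terms, each bounded by $n^C$ and $\cF_S$-measurable for some $S$ with $|S|\le C$, where $C$ is independent of $n$ and $t$. Weights are local, and a product of a fixed number of local variables is local. In each case below we choose $I=[s]$ and $J=[n]\setminus I$, and split
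\begin{equation}\label{eq:Xi}
t\cdot F_n=\Xi+\rho,\qquad\text{with $\rho$ local and }\|\rho\|_p\le C_pn^{-\delta/2}\text{ for all }p<\infty.
\end{equation}
Replacing $e^{\ii\rho}$ by its Taylor polynomial of degree $N-1$ changes $\E[\omega_ne^{\ii t\cdot F_n}]$ by at most $\|\omega_n\|_2\|\rho\|_{2N}^N=O(n^{-N\delta/2})$. Each $\omega_n\rho^j$ is local. Hence, for a constant $C_N$,
\[
\big|\E[\omega_ne^{\ii t\cdot F_n}]\big|\le C_Nn^{-N\delta/2}+n^{C_N}\max_{|S|\le C_N}\E\big|\E[e^{\ii\Xi}|\cF_{J\cup S}]\big|.
\]
Since $N$ is arbitrary, it suffices to show that this maximum is negligible for every fixed $N$.

\medskip
\emph{Case 1: $|t''|<n^\delta$.} This occurs only for (T1), and then $n^{2\delta}\le|t'|\le c_0\sqrt n$. Take $s=\lfloor n^{1+\delta}/|t'|^2\rfloor$, so that $n^\delta/2\le s\le n^{1-3\delta}$. Let $\rho$ be the sum of the terms of $t''\cdot Q_n$ whose index set meets $I$. At most $sn^{k-1}$ sets of size $k$ meet $I$, so Lemma \ref{lem:moment} gives $\|\rho\|_p\lesssim|t''|\sqrt{s/n}\le n^{-\delta/2}$. Now $\Xi$ is $n^{-1/2}\sum_{i\in I}t'\cdot\psi(U_i)$ plus an $\cF_J$-measurable variable. As $c_0$ is small,
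\[
\big|\E[e^{\ii\Xi}|\cF_{J\cup S}]\big|\le\Big(1-\frac{|t'|^2}{4n}\Big)^{s-|S|}\le e^{-cn^\delta}.
\]

\medskip
\emph{Case 2: $|t''|\ge n^\delta$.} Put $\theta=|t''|/n$, $u=t''/|t''|$, and $s=\lfloor n^\delta/\theta\rfloor$, so that $n^\delta/2\le s\le n$. Let $\rho$ be the sum of the terms of $n^{-1/2}t''\cdot Q_n'$ whose index set has at least two elements in $I$. There are at most $s^2n^{k-2}$ such sets of size $k$. So $\|\rho\|_p\lesssim n^{-1/2}\theta s\le n^{\delta-1/2}$, and \eqref{eq:Xi} holds.

Choose disjoint sets $I_1,I_2\subseteq I\setminus S$ of size $m=\lfloor s/3\rfloor$, and let $J'=[n]\setminus(I_1\cup I_2)$. Note that $\theta m\asymp n^\delta$. Since $J'\supseteq J\cup S$, it suffices to bound $\chi=\E[e^{\ii\Xi}|\cF_{J'}]$. By the choice of $\rho$,
\[
\Xi=\Xi_1+\Xi_2+\theta\sum_{i\in I_1,\,j\in I_2}u\cdot f(\{i,j\}),
\]
where $\Xi_k$ is $\cF_{J'\cup I_k}$-measurable. Integrating out the $Y_{ij}$ with $i\in I_1$ and $j\in I_2$ gives
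\begin{equation}\label{eq:chi}
\chi=\E\Big[e^{\ii\Xi_1}e^{\ii\Xi_2}\prod_{i\in I_1,\,j\in I_2}\kappa(U_i,U_j)\,\Big|\,\cF_{J'}\Big],\qquad\kappa(x,y)=\E[e^{\ii\theta u\cdot f}|U_1=x,U_2=y].
\end{equation}
Fix $A$. By compactness of the sphere, it is enough to show that each unit vector $u_0$ has a neighborhood on which $|\chi|=O(n^{-A})$ uniformly.

\smallskip
\emph{Case 2a: $\sigma^2(u_0)>0$.} Let $k_u=(u\cdot L)^2W(1-W)$. Since $\theta\|L\|_\infty\le1$,
\[
|\kappa|^2=1-2W(1-W)\big(1-\cos(\theta\,u\cdot L)\big)\le e^{-c\theta^2k_u}.
\]
For $u$ near $u_0$, the sum $\sum_{i\in I_1,j\in I_2}k_u(U_i,U_j)$ has mean $m^2\sigma^2(u)\gtrsim m^2$. Changing one $U_i$ changes it by $O(m)$. By the bounded differences inequality, it exceeds half its mean with probability at least $1-e^{-cm}$. Thus $|\chi|\le e^{-c\theta^2m^2}+e^{-cm}$, which is negligible.

\smallskip
\emph{Case 2b: $\sigma^2(u_0)=0$.} Then $u_0\cdot K$ has infinite rank. We are not in (T3), so $\theta\le n^{-5\delta}$. Hence $m\gtrsim n^{6\delta}$ and $\lambda:=\theta\sqrt m\le n^{-2\delta}$.

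Given $\cF_{J'}$, the $\sigma$-fields $\cF_{J'\cup I_1}$ and $\cF_{J'\cup I_2}$ are independent. Apply the Cauchy--Schwarz inequality in \eqref{eq:chi} to remove $e^{\ii\Xi_2}$, expand the square using two independent copies of the variables attached to $I_1$, and integrate over $(U_j)_{j\in I_2}$. After relabeling, this gives
\[
|\chi|^2\le\E|\gamma|^m,\qquad\gamma=\int_0^1\prod_{i=1}^m\kappa(U_i,y)\overline{\kappa(U_{m+i},y)}\dd y.
\]
Introduce one more vertex $0$, and let $\cU=\sigma(U_1,\dots,U_{2m})$. Then $\gamma=\E[e^{\ii\lambda\zeta}|\cU]$, where
\[
\zeta=\frac1{\sqrt m}\sum_{i=1}^mu\cdot\big(f(\{0,i\})-f(\{0,m+i\})\big),\qquad\E[\zeta|\cU]=0.
\]
Given $U_0$, the summands are independent, bounded, and centered, so $\zeta$ is bounded in every $L^p$. By the inequalities of Jensen and Markov,
\begin{equation}\label{eq:third}
\E[|\zeta|^3|\cU]\le n^{\delta/2}
\end{equation}
outside an event of negligible probability.

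Next we bound the conditional variance from below. Let $e_1,\dots,e_M$ be orthonormal eigenfunctions of $u_0\cdot K$ with nonzero eigenvalues, where $M\ge4A/\delta$. Put $\beta_u(x)=(\int_0^1u\cdot K(x,y)e_l(y)\dd y)_{l\le M}$. The vector $\beta_u(U_1)$ is centered and uniformly bounded. Its covariance is continuous in $u$ and positive definite at $u_0$, so it is uniformly positive definite near $u_0$. Conditioning on $U_0$ and then using Bessel's inequality gives
\[
\E[\zeta^2|\cU]\ge|\Omega|^2,\qquad\Omega=\frac1{\sqrt m}\sum_{i=1}^m\big(\beta_u(U_i)-\beta_u(U_{m+i})\big).
\]
For $u$ near $u_0$, Taylor's formula gives $|\E e^{\ii z\cdot\Omega}|\le e^{-c|z|^2}$ when $|z|\le c\sqrt m$. Esseen's concentration inequality (see \cite[Chapter 7]{TV}) states that, for any random vector $\Omega\in\R^M$ and any $a>0$,
\[
\P(|\Omega|\le a)\le C_M\,a^M\int_{|z|\le1/a}|\E e^{\ii z\cdot\Omega}|\dd z.
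\]
Take $a=n^{-\delta/2}$, so that $1/a\le c\sqrt m$. It follows that $\E[\zeta^2|\cU]\ge n^{-\delta}$ outside an event of probability $O(n^{-2A})$. When this and \eqref{eq:third} both hold, we have $\lambda^2\E[\zeta^2|\cU]\le1$, and so
\[
|\gamma|\le1-\tfrac12\lambda^2n^{-\delta}+\tfrac16\lambda^3n^{\delta/2}\le1-\tfrac14\lambda^2n^{-\delta}.
\]
Then $|\gamma|^m\le\exp(-\theta^2m^2n^{-\delta}/4)\le e^{-cn^\delta}$. Since always $|\gamma|\le1$, we conclude that $|\chi|^2=O(n^{-2A})$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{app:main}

Section \ref{sec:density} converts the two propositions above into density estimates for reduced statistics. Section \ref{sec:transfer} transfers these estimates to quadratic images. Section \ref{sec:reduction} shows that $\bm Z_n$ is close to such an image, and Section \ref{sec:complete} combines the three.

\subsection{Density Estimates}\label{sec:density}

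Let $F_n$ be reduced, of dimension $D=D_1+D_2\ge1$, with limit $F$. Let $T_n$ be as in (T1), or else assume that $F_n$ is even and $T_n$ is as in (T2) or (T3). Put $\tau=1/T_n$, and take $n$ so large that $\tau\le1$.

Let $\zeta\in\R^D$ now denote a random vector, independent of everything else, with a Schwartz density, a characteristic function supported in the unit ball, and $\P(|\zeta|\le1)>0$. One can take the density proportional to $|\hat g|^2$, where $g\ge0$ is a smooth bump supported in the ball of radius $\frac12$. Write $E^\tau$ for the closed $\tau$-neighborhood of a set $E$.

\begin{lemma}\label{lem:density}
The vector $F$ has a Schwartz density, and the following hold for every $A>0$.
\begin{enumerate}
\item The densities of $F_n+\tau\zeta$ and $F+\tau\zeta$ differ at $x$ by at most $C\tau(1+|x|)^{-A}$.
\item For each nonnegative weight $\omega_n$, uniformly over Borel sets $E$,
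\[
\E\big[\omega_n\bm1\{F_n\in E\}\big]\le C\int_{E^\tau}(1+|x|)^{-A}\dd x.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\chi_n(t)=\E[\omega_ne^{\ii t\cdot F_n}]$ for an arbitrary weight $\omega_n=\omega(R_n)$. Proposition \ref{prop:expansion}, applied to $(R_n,F_n)$, gives locally bounded functions $\gamma_j$ such that, for every $N$,
\begin{equation}\label{eq:cfexp}
\chi_n(t)=\sum_{j<N}n^{-j/2}\gamma_j(t)+O\big(n^{-N/2}(1+|t|)^{3N}\big).
\end{equation}

We claim that each $\gamma_j$ decays faster than any power of $|t|$. For large $|t|$, let $m=\lceil|t|^8\rceil$ and use \eqref{eq:cfexp} with $n=l^2m$, for $l=1,\dots,N$. For these $n$ we have $n^{1/9}\le|t|\le n^{1/8}\le T_n$. So $\chi_n(t)=O(|t|^{-N})$ by Proposition \ref{prop:cf}, and the remainder in \eqref{eq:cfexp} is also $O(|t|^{-N})$. Thus
\[
\sum_{j<N}l^{-j}\,m^{-j/2}\gamma_j(t)=O(|t|^{-N}),\qquad l=1,\dots,N.
\]
Inverting the Vandermonde matrix $(l^{-j})$ gives $\gamma_j(t)=O(|t|^{4j-N})$. The claim follows because $N$ is arbitrary.

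For $|t|\le n^{1/8}$ and $N\ge A+8$, the remainder in \eqref{eq:cfexp} is $O(n^{-1}(1+|t|)^{-A})$. For $n^{1/8}\le|t|\le T_n$, the same bound holds for $\chi_n(t)$ by Proposition \ref{prop:cf}, since $T_n\le n$, and for $\gamma_0(t)$ by the claim. Hence, for every $A$ and all $|t|\le T_n$,
\begin{equation}\label{eq:cfbound}
|\chi_n(t)-\gamma_0(t)|\lesssim n^{-1/2}(1+|t|)^{-A},\qquad|\chi_n(t)|\lesssim(1+|t|)^{-A}.
\end{equation}
If $F_n$ is even and $\omega_n$ is a polynomial in $F_n$, then $\gamma_1=0$, and $n^{-1/2}$ can be replaced by $n^{-1}$.

Differentiating $\chi_n$ multiplies the weight by a monomial in $\ii F_n$. So the claim shows that the characteristic function of $F$ is a Schwartz function. Also, on $\{|t|\le T_n\}$, every derivative of $\E e^{\ii t\cdot F_n}-\E e^{\ii t\cdot F}$ is $O(\tau(1+|t|)^{-A})$, and every derivative of $\chi_n$ is $O((1+|t|)^{-A})$. The function $\E e^{\ii\tau t\cdot\zeta}$ is supported in $\{|t|\le T_n\}$, and each of its derivatives is bounded uniformly in $n$. Fourier inversion and integration by parts now give (1). They also show that the measure $E\mapsto\E[\omega_n\bm1\{F_n+\tau\zeta\in E\}]$ has a density that is $O((1+|x|)^{-A})$. Part (2) follows from
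\[
\P(|\zeta|\le1)\,\E\big[\omega_n\bm1\{F_n\in E\}\big]\le\E\big[\omega_n\bm1\{F_n+\tau\zeta\in E^\tau\}\big].\qedhere
\]
\end{proof}

\subsection{Quadratic Images}\label{sec:transfer}

\begin{lemma}\label{lem:transfer}
In the setting of Section \ref{sec:density}, let $\Theta:\R^D\to\R^r$ be a polynomial map of degree at most two. Suppose that $|\bm X_n-\Theta(F_n)|\le C\tau|R_n|$ for random vectors $\bm X_n$ and a polynomial statistic $R_n$.
\begin{enumerate}
\item We have $\dW(\bm X_n,\Theta(F))\lesssim\tau$.
\item Let $0<a\le1$, and let $\mathcal E$ be a class of Borel sets such that
\begin{equation}\label{eq:shell}
\mathrm{vol}\{x:|x|\le R,\ \dist(\Theta(x),\partial E)\le\rho\}\le CR^D\rho^a
\end{equation}
for all $E\in\mathcal E$, $R\ge1$, and $\rho>0$. Then $\sup_{E\in\mathcal E}|\P(\bm X_n\in E)-\P(\Theta(F)\in E)|\lesssim\tau^a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M_n=1+|F_n|^2+|R_n|^2$, which is a weight. Both $\bm X_n$ and $\Theta(F_n+\tau\zeta)$ lie within distance
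\begin{equation}\label{eq:radius}
C\tau(1+|\zeta|)^2M_n
\end{equation}
of $\Theta(F_n)$. Likewise $|\Theta(F+\tau\zeta)-\Theta(F)|\le C\tau(1+|\zeta|)^2(1+|F|^2)$. Both bounds have expectation $O(\tau)$. If $h$ is $1$-Lipschitz and $h(0)=0$, then $|h(\Theta(x))|\lesssim1+|x|^2$. So Lemma \ref{lem:density}(1) gives $\dW(\Theta(F_n+\tau\zeta),\Theta(F+\tau\zeta))\lesssim\tau$, and (1) follows.

For (2), let $E_\rho=\{x:\dist(\Theta(x),\partial E)\le\rho\}$. If $\rho\ge\tau$, every $x\in(E_\rho)^\tau$ satisfies $\dist(\Theta(x),\partial E)\le C\rho(1+|x|)$. Apply Lemma \ref{lem:density}(2) with $A=D+2$, and use \eqref{eq:shell} on each region $\{2^k\le1+|x|<2^{k+1}\}$. This gives $\E[M_n^2\bm1\{F_n\in E_\rho\}]\lesssim\rho^a$. Splitting according to the size of $M_n$, we obtain, for all $\rho\ge\tau$,
\begin{equation}\label{eq:anti}
\P\big(\dist(\Theta(F_n),\partial E)\le\rho M_n\big)\le\sum_{k\ge0}4^{-k}\,\E\big[M_n^2\bm1\{F_n\in E_{2^{k+1}\rho}\}\big]\lesssim\rho^a.
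\end{equation}
If exactly one of $\bm X_n$ and $\Theta(F_n+\tau\zeta)$ lies in $E$, then the segment between them meets $\partial E$. In that case $\dist(\Theta(F_n),\partial E)$ is at most \eqref{eq:radius}. By conditioning on $\zeta$ and using \eqref{eq:anti}, this has probability $O(\tau^a)$. The same argument compares $\Theta(F)$ with $\Theta(F+\tau\zeta)$, because $F$ has a Schwartz density. Finally, $F_n+\tau\zeta$ and $F+\tau\zeta$ are within $O(\tau)$ in total variation, by Lemma \ref{lem:density}(1).
\end{proof}

\subsection{Reduction of the Network Moments}\label{sec:reduction}

\begin{lemma}\label{lem:reduction}
For every $\cH$ and $W$, there are a reduced statistic $F_n$, a polynomial statistic $R_n$, and a polynomial map $\Theta=(\Theta_1,\dots,\Theta_r)$ of degree at most two such that, almost surely,
\[
\bm Z_n=\Theta(F_n)+n^{-1/2}R_n.
\]
Each coordinate $\Theta_i$ is of one of the following types.
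\begin{enumerate}
\item[(I)] Some directional derivative of $\Theta_i$ is a nonzero constant.
\item[(II)] We have $i>q$ and $\sigma_{ii}=0$, and $\Theta_i$ is a constant plus a quadratic form with the same nonzero eigenvalues as $\oW_{H_i}$.
\end{enumerate}
If $(\cH,W)$ is nonsingular, then $\Theta$ is a linear bijection.
\end{lemma}

\begin{proof}
For $\alpha=(\alpha_i)_{i>q}$, write $K_\alpha=\sum_i\alpha_i\oW_{H_i}$ and $f_\alpha=\sum_i\alpha_if_{H_i,2}$. Since $\Sigma$ is positive semidefinite,
\[
\cN=\{\alpha:\alpha^\top\Sigma\alpha=0\text{ and $K_\alpha$ has finite rank}\}
\]
is a linear subspace. Let $Q_n$ be the orthogonal projection of $(V_n(f_{H_i,2}))_{i>q}$ onto $\cN^\perp$, which we identify isometrically with $\R^{D_2}$. The functions $\phi_{H_1},\dots,\phi_{H_q}$ and the ranges of the $K_\alpha$ with $\alpha\in\cN$ span a finite-dimensional space of bounded centered functions. Let $\psi=(\psi_1,\dots,\psi_{D_1})^\top$ be an orthonormal basis of this space, and put $S_n=n^{-1/2}\sum_{i\le n}\psi(U_i)$. Then $F_n=(S_n,Q_n)$ is reduced, with $Q'_n=0$, because no unit vector of $\cN^\perp$ lies in $\cN$.

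By \eqref{eq:decomp}, the $i$-th coordinate of $\bm Z_n$ is $V_n(f_{H_i,1})$ if $i\le q$ and $V_n(f_{H_i,2})$ if $i>q$, up to $n^{-1/2}$ times a polynomial statistic. For $i\le q$, the variable $V_n(f_{H_i,1})$ is a nonzero linear form in $S_n$, which gives type (I).

If $\alpha\in\cN$, the edge term in \eqref{eq:f2} contributes nothing to $f_\alpha$, since its variance is $2\alpha^\top\Sigma\alpha=0$. Also $K_\alpha(x,y)=\psi(x)^\top M_\alpha\psi(y)$ almost everywhere, for a symmetric matrix $M_\alpha$ with the same nonzero eigenvalues as $K_\alpha$. Therefore
\[
V_n(f_\alpha)=\frac1n\sum_{j\ne k}K_\alpha(U_j,U_k)=S_n^\top M_\alpha S_n-\mathrm{tr}\,M_\alpha-n^{-1/2}V_n\big(\psi^\top M_\alpha\psi-\mathrm{tr}\,M_\alpha\big),
\]
where the last kernel has order one. For $i>q$, write the $i$-th standard basis vector as $\alpha+\alpha'$, with $\alpha\in\cN$ and $\alpha'\in\cN^\perp$. We may then take
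\[
\Theta_i(s,y)=s^\top M_\alpha s-\mathrm{tr}\,M_\alpha+\alpha'\cdot y.
\]
This is of type (I) if $\alpha'\ne0$, and of type (II) otherwise.

If $(\cH,W)$ is nonsingular, then $\cN=\{0\}$ and $\phi_{H_1},\dots,\phi_{H_q}$ are linearly independent. So $\Theta$ is a linear bijection.
\end{proof}

\subsection{Completing the Proof}\label{sec:complete}

For parts (1)--(3), take $F_n$, $R_n$, and $\Theta$ from Lemma \ref{lem:reduction} and use (T1), so that $\tau\asymp n^{-1/2}$. By Remark \ref{rem:limit} and the continuous mapping theorem, $\Theta(F)$ has the law of $\bm Z$. If $D=0$, then $\bm Z=0$ and $\bm Z_n=n^{-1/2}R_n$, so (1) is immediate and the other parts do not apply. Assume $D\ge1$.

\emph{Part (1).} This is Lemma \ref{lem:transfer}(1).

\emph{Part (2).} The boundary of an orthant lies in $r$ hyperplanes, on each of which one coordinate is constant. To verify \eqref{eq:shell}, it thus suffices to bound the volume of $\{|x|\le R:|\Theta_i(x)-z|\le\rho\}$ uniformly in $z$. We use Fubini's theorem in suitable orthonormal coordinates.
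\begin{itemize}
\item For type (I), each line in the distinguished direction meets this set in length $O(\rho)$.
\item For type (II) with two nonzero eigenvalues of the same sign, each plane parallel to the two eigenvectors meets it inside an ellipse or elliptic annulus of area $O(\rho)$.
\item For type (II) with a nonzero eigenvalue $\lambda$, each line parallel to the eigenvector meets it inside a set $\{s:|\lambda s^2-z'|\le\rho\}$, which has length $O(\sqrt\rho)$.
\end{itemize}
Type (II) with no nonzero eigenvalue means $Z(H_i,W)=0$, which is excluded. So \eqref{eq:shell} holds with $a=\frac12$, and with $a=1$ under the additional hypothesis. Apply Lemma \ref{lem:transfer}(2).

\emph{Part (3).} The signed distance to the boundary of a convex set is a convex function. The part of each of its level sets inside a ball of radius $R$ therefore has surface area $O(R^{D-1})$. By the coarea formula, the points of that ball within distance $\rho$ of the boundary have volume $O(R^{D-1}\rho)$. Since $\Theta$ is a linear bijection, \eqref{eq:shell} holds for convex sets with $a=1$. Apply Lemma \ref{lem:transfer}(2).

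\emph{Part (4).} Now $q=0$ and $(\cH,W)$ is nonsingular. By Lemma \ref{lem:decomp}, $\bm Z_n$ is itself reduced and even, with $D_1=0$. Apply Lemma \ref{lem:transfer} with $\bm X_n=F_n=\bm Z_n$, $R_n=0$, and $\Theta$ the identity, verifying \eqref{eq:shell} as in part (3). If $\Sigma$ is positive definite, use (T3), which gives $\tau\asymp n^{-1}$. Otherwise use (T2), which gives $\tau=n^{-1+\varepsilon}$. \hfill$\Box$

\section{Proof of Theorem \ref{thm:lower}}\label{app:lower}

Write $Z_n=Z(H,G_n)$ and $Z=Z(H,W)$.

\subsection{Proof of Parts (1) and (3)}

Suppose that $Z$ has a density, $\P(|Z|<1)>0$, and $Z_n$ takes at most $m_n\ge1$ values in $(-1,1)$. For large $n$ one of these values has probability $\gtrsim1/m_n$, so $\dK\gtrsim1/m_n$. Let $h$ be the distance to the union of these values and $\R\setminus(-1,1)$. Then $h$ is $1$-Lipschitz and $h(Z_n)=0$. The set $\{x\in(-1,1):h(x)\le c/m_n\}$ has length at most $4c$. For small $c$, absolute continuity therefore gives $\P(h(Z)>c/m_n)\ge\frac12\P(|Z|<1)$. Hence $\dW\gtrsim1/m_n$ as well.

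Let $N$ be the number of $i\le n$ with $U_i\le\frac12$. In (1), each $t_a(x,H,W)$ is positive for $x\le\frac12$ and zero otherwise. So $W$ is $H$-irregular and $Z$ is a nondegenerate Gaussian. With $v=|V(H)|$, the count is $N(N-1)\cdots(N-v+1)/|\Aut(H)|$. Its consecutive values near the mean differ by $\asymp n^{v-1}$, so $m_n=O(\sqrt n)$. In (3), the count is $N(n-N)$ and $Z_n=\frac14-(N-\frac n2)^2/n$. Again $Z$ has a density and $m_n=O(\sqrt n)$.

\subsection{Proof of Part (2)}

A constant graphon is $H$-regular, and $\Sigma>0$ because $0<p<1$. By \eqref{eq:decomp},
\[
\E Z_n^2=\sum_{k=2}^vn^{2-2k}\binom nk\pi_k(1/n)^2\,\E f_{H,k}^2.
\]
The coefficient of $1/n$ in this expression is $\Lambda_2(x^2)$. Since $\pi_2'(0)\le0$, it is at most $-\frac12\E f_{H,2}^2+\frac16\E f_{H,3}^2$, where $f_{H,3}=0$ if $v=2$. As $p\to1$, \eqref{eq:f2} gives $\E f_{H,2}^2\asymp1-p$. The kernel $f_{H,3}$ is a linear combination, with bounded coefficients, of products of two or three distinct variables $w_{ij}-p$. So $\E f_{H,3}^2=O((1-p)^2)$. Thus $\Lambda_2(x^2)<0$ for $p$ close to $1$.

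Smooth truncations of $x^2$ converge to it in $\|\cdot\|_{6,3}$. By the bound on $\Lambda_2$ in Proposition \ref{prop:expansion}, some smooth compactly supported $h$ has $\Lambda_2(h)\ne0$. Theorem \ref{thm:expansion} then gives $|\E h(Z_n)-\E h(Z)|\gtrsim1/n$. The left side is at most $\|h'\|_\infty\dW$, and also at most $\|h'\|_{L^1}\dK$.

\subsection{Proof of Part (4)}

The symmetries of $W$ act transitively on its six parts, so $W$ is $H$-regular. Let $N_1,\dots,N_6$ be the numbers of sampled vertices in the parts, with parts $1,2,3$ forming the first component, and put $x_j=N_j/n$. The graph $K_{1,2,4}$ is connected, has $48$ automorphisms, and has a unique partition into three independent sets. Counting injective homomorphisms gives
\[
48\,n^{-7}X(H,G_n)=P(x_1,x_2,x_3)+P(x_4,x_5,x_6)+n^{-1}P_1(x)+O(n^{-2}).
\]
Here $P(x_1,x_2,x_3)=\sum_\sigma x_{\sigma(1)}x_{\sigma(2)}^2x_{\sigma(3)}^4$, summed over the permutations of $\{1,2,3\}$, and $P_1$ is a polynomial invariant under the symmetries of $W$. In particular, the gradient of $P_1$ at $(\frac16,\dots,\frac16)$ is orthogonal to the hyperplane $\sum_jx_j=1$.

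The terms of $P(1+u_1,1+u_2,1+u_3)$ of degree at most three are
\[
6+14\sum_iu_i+14\Big(\sum_iu_i\Big)^2+8\sum_iu_i^3+23\sum_{i\ne j}u_i^2u_j+48u_1u_2u_3.
\]
If $\sum_iu_i=0$, then $\sum_iu_i^3=3u_1u_2u_3=-\sum_{i\ne j}u_i^2u_j$. By homogeneity, for such $u$ and for $m$ near $\frac16$,
\[
P(m+u_1,m+u_2,m+u_3)=6m^7+3m^4u_1u_2u_3+O(|u|^4).
\]
Write $x_j=\frac16+(s+y_j)/\sqrt n$ for $j\le3$ and $x_j=\frac16+(-s+y_j)/\sqrt n$ for $j\ge4$, where $y_1+y_2+y_3=y_4+y_5+y_6=0$. Note also that $48\,n^{-7}\E X(H,G_n)=12\cdot6^{-7}(1-21/n)+O(n^{-2})$. Combining these formulas gives, uniformly for bounded $(s,y)$,
\begin{equation}\label{eq:cubic}
48Z_n=b_0+b_1s^2+b_2n^{-1/2}(y_1y_2y_3+y_4y_5y_6)+O(n^{-1}),
\end{equation}
where $b_0$ is a constant, $b_1=252\cdot6^{-5}$, and $b_2=3\cdot6^{-4}$. The vector $(s,y)$ converges to a nondegenerate Gaussian on its five-dimensional space. Hence $Z$ is not zero, and $48Z\ge b_0$ almost surely.

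Choose a ball $\mathcal B$ in the four-dimensional space of $y$ on which $y_1y_2y_3+y_4y_5y_6\le-2$. For large $n$, \eqref{eq:cubic} shows that $48Z_n<b_0$ whenever $y\in\mathcal B$ and $b_1s^2\le b_2n^{-1/2}$. The variable $N_1+N_2+N_3=n/2+3s\sqrt n$ is binomial with parameters $n$ and $\frac12$. The condition on $s$ allows it $\asymp n^{1/4}$ values, each of probability $\gtrsim n^{-1/2}$ by Stirling's formula. Given any one of these values, $(N_1,N_2,N_3)$ and $(N_4,N_5,N_6)$ are independent uniform multinomial vectors, each with $(\frac12+o(1))n$ trials. By the central limit theorem, the conditional probability that $y\in\mathcal B$ is bounded away from zero. Therefore
\[
\dK\ge\P(48Z_n<b_0)-\P(48Z<b_0)=\P(48Z_n<b_0)\gtrsim n^{-1/4}.
\]
This completes the proof of Theorem \ref{thm:lower}. \hfill$\Box$

\end{document}
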